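# Scale-invariant perturbations with a constant Planck mass: Galilean Genesis with a magnetic triad

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Galilean Genesis can generate nearly scale-invariant scalar and tensor perturbations while the Planck mass and the speed of gravitational waves stay constant. The new ingredient is a triad of magnetic fields coupled to the Galileon, whose vacuum fluctuations mix linearly with the metric. We derive the quadratic action, including all mixings, and prove that the long-wavelength spectra are fixed by two homogeneous transfer functions and obey $n_t=n_s-1$. We then construct a cosmology that starts from Minkowski space and ends in radiation domination in general relativity. It is geodesically complete for both matter and gravitons, and has no ghost, gradient instability or superluminal mode at any time. It accommodates the observed scalar amplitude and tilt together with any tensor-to-scalar ratio $r>0$. For small $r$, the separate-universe approximation gives $f_{\rm NL}\simeq-5/3$.

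## I. Introduction

Inflation [1] explains the primordial fluctuations, but an inflating spacetime is incomplete to the past [2]. Galilean Genesis [3,4] offers a different beginning, in which the universe emerges from Minkowski space by violating the null energy condition (NEC). Its simplest versions have a tensor tilt $n_t=2$, so a detection of nearly scale-invariant gravitational waves would seem to exclude it.

Nishi and Kobayashi [5], extending a model of Cai and Piao [6], found Genesis solutions in which both spectra are nearly flat. They achieved this by making the coefficients of the tensor action strongly time dependent. In the frame where that action has the Einstein form [7], their flat spectra arise from de Sitter expansion or from matter-dominated contraction. In the former case, which includes their explicit example, gravitons are geodesically incomplete [8]. In the latter, gradient instabilities must appear at some time unless one leaves the Horndeski theory [9]. Akama and Hirano [10] later examined the models of Ref. [5] with constant propagation speeds. Those that have a red scalar tilt and avoid strong coupling turned out to have $3/2<n_t<2$ and excessive non-Gaussianity.

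More recent constructions resolve some of these difficulties. Stable Genesis solutions with an exit to general relativity exist beyond Horndeski [8,11]. A red scalar tilt has been obtained in a stable Horndeski model whose gravitational coupling grows without bound in the past [12]. It has also been obtained in minimally modified gravity [13], where gravitons are complete but their spectrum is blue.

A different idea is to source gravitational waves with gauge fields, as has been done in contracting universes [14]. There the source is quadratic in the fluctuations, so the signal is intrinsically non-Gaussian. It also gives $r\simeq1/9$ during slow contraction [15], which has to be reduced by the bounce [16]. Thermal fluctuations and modified dispersion relations [17] are other possibilities, which we do not use.

In this paper we give the gauge fields an isotropic magnetic background, which makes the source linear. We show that both spectra can then be nearly flat, although gravitons see the same asymptotically Minkowski metric as matter. To our knowledge, this is the first Genesis model that combines observable, nearly scale-invariant gravitational waves with a constant Planck mass and a complete, stable history.

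Several ingredients are known. Amplification by a gauge kinetic function is due to Ratra [18]. Triads and their mixing with gravitons have been studied in inflation [19], and our background is the "magnetic gaugid" of Piazza *et al.* [20]. The superhorizon response to magnetic stress is familiar from passive modes [21]. Our contribution is the solution of the coupled system on a Genesis background and the model built from it.

Section II introduces the Lagrangian and the background. Section III derives the spectra and the stability conditions, Sec. IV gives a complete example, and Sec. V concludes. The estimates that control the long-wavelength limit are proved in the Appendix.

## II. Galilean Genesis with a magnetic triad

### A. The Lagrangian

We use the Galileon $\phi$ as the time coordinate and introduce three $U(1)$ fields $A^a_\mu$, with no charged matter. In terms of the lapse $N$ and the spatial metric $g_{ij}$, the action is

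$$
S=M_{\rm Pl}^2\int dt\,d^3x\,N\sqrt g\Big[A_2+A_3K+\frac12\big(K_{ij}K^{ij}-K^2+I^2E^a_iE^{ai}\big)+\frac f2\big(R-I^2B^a_iB^{ai}\big)\Big].\tag{1}
$$

Here $K_{ij}$ and $R$ are the extrinsic and intrinsic curvatures of the slices, and $E^a_i$ and $B^a_i$ are the fields seen by normal observers. The functions $A_2$, $A_3$ and $f$ depend on $(t,N)$, with $f(t,1)=1$, and $I=I(t)>0$.

For $f=1$, Eq. (1) is Einstein gravity with a cubic Galileon and the coupling $-I^2(\phi)F^a_{\mu\nu}F^{a\mu\nu}/4$. For $f\ne1$, its gravitational part belongs to the Gleyzes–Langlois–Piazza–Vernizzi class [22]. The mechanism works for $f=1$, and $f\neq1$ is needed only to complete the history stably. Extra luminal matter generally produces superluminality beyond Horndeski [23]. We avoid this by letting the same $f$ multiply $R$ and $B^2$.

The background is

$$
N=1,\qquad g_{ij}=a^2\delta_{ij},\qquad F^a_{ij}=b\,\epsilon_{aij},\qquad F^a_{0i}=0,\tag{2}
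$$

with constant $b$. It solves the Maxwell equations for any $I(t)$. We define

$$
\mathcal I:=bI,\qquad \mu:=\mathcal I^2/a^4,\qquad \beta:=(Nf)_N,
$$

where a subscript $N$ denotes a derivative evaluated at $N=1$. The magnetic energy density is $3M_{\rm Pl}^2\mu/2$. Varying $N$ and $a$ gives

$$
3H^2+3HA_{3N}+(NA_2)_N=\tfrac32\beta\mu,\qquad 3H^2+2\dot H+A_2-\dot A_3=-\tfrac12\mu .\tag{3}
$$

The perturbations will depend on

$$
\Theta:=H+\tfrac12A_{3N},\qquad D:=3\Theta^2-3H^2+\tfrac32HA_{3NN}+\tfrac12(NA_2)_{NN}-\tfrac34\mu(Nf)_{NN},\tag{4}
$$

and, where $\Theta\neq0$, on

$$
\kappa:=\frac\beta\Theta,\qquad \mathcal G_S:=\frac D{\Theta^2},\qquad \mathcal F_S:=\frac1a\frac{d(a\kappa)}{dt}-1-\kappa^2\mu,\qquad c_s^2:=\frac{\mathcal F_S}{\mathcal G_S}.\tag{5}
$$

We take all functions to be smooth and assume $D>0$.

Let $\eta$ be conformal time, with $'=d/d\eta$, and put $\tau:=-\eta$. For a function of time we write $X\sim X_0\tau^\gamma$ if $\ln(X/X_0\tau^\gamma)$ is $O(\tau^{-\delta})$ and its derivative is $O(\tau^{-1-\delta})$ as $\tau\to\infty$. Throughout, $\delta$ is a small positive exponent that may decrease from one estimate to the next. We assume that the Genesis phase satisfies

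$$
a\sim1,\quad \kappa\sim-\kappa_0\tau^{2\alpha+1},\quad \mathcal G_S\sim\mathcal G_0\tau^{2\alpha},\quad c_s\sim c_0,\quad \mathcal I\sim\lambda\tau^{-n},\qquad n>1+\alpha>1,\tag{6}
$$

with positive constants $\kappa_0$, $\mathcal G_0$, $c_0$ and $\lambda$.

The first four conditions are the scalings of generalized Galilean Genesis [4], for which $H\propto\tau^{-2\alpha-1}$. The inequality makes $\mu$ negligible compared with $\dot H$ in the past. We will need $n\simeq2$, and hence $\alpha\lesssim1$. In this range the single-field scalar spectrum is strongly blue [4].

### B. Flatness and anisotropy

Since the triad is subdominant in the past, the usual smoothing arguments apply there. A curvature term is nearly constant, so its ratio to $\dot H$ decreases as $\tau^{2\alpha+2}$. Free shear is also nearly constant, and its ratio to $H$ decreases as $\tau^{2\alpha+1}$. A homogeneous electric field has energy density proportional to $I^{-2}a^{-4}$ and is diluted.

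The magnetic fluxes are conserved, so their isotropy is not generated dynamically. As in Ref. [20], it is a choice of state, invariant under combined spatial and internal rotations.

## III. Power Spectra

The unbroken rotation group allows the usual decomposition by helicity. We take the wavevector along $x^3$ and write $\partial:=\partial_3$ and $q:=k/a$. Products of Fourier amplitudes in a Lagrangian are understood in the usual Hermitian sense.

The gauge fluctuations that mix with the tensor and scalar metric perturbations are

$$
F^1=b\,dx^2\wedge d(x^3+u),\qquad F^2=b\,d(x^3\mp u)\wedge dx^1,\qquad F^3=b\,dx^1\wedge dx^2.\tag{7}
$$

The upper sign gives a tensor mode, for which we write $S:=\partial u$. The lower sign gives a scalar mode, for which we write $s:=\partial u$. Both $S$ and $s$ are fractional perturbations of the magnetic field.

Without mixing, $u$ has the Lagrangian $M_{\rm Pl}^2\mathcal I^2(u'^2-k^2u^2)$ in conformal time. For $\mathcal I=\lambda\tau^{-n}$, its vacuum mode function is

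$$
\sqrt2M_{\rm Pl}\mathcal I\,u_k=\tfrac12\sqrt{\pi\tau}\,H^{(1)}_{n+1/2}(k\tau).
$$

Thus $S$ and $s$ freeze at $k\tau\ll1$, each with the spectrum

$$
\mathcal P_0(k)=\frac{k^5|u_k|^2}{2\pi^2}=\frac{2^{2n-3}\,\Gamma(n+\frac12)^2}{\pi^3M_{\rm Pl}^2\lambda^2}\,k^{4-2n}.\tag{8}
$$

We now determine how this spectrum is transferred to the metric. The initial state is the vacuum at $\tau\to\infty$.

### A. Tensor Perturbations

For the plus polarization, take $g_{ij}=a^2{\rm diag}(e^h,e^{-h},1)$. The magnetic energy, in units of $M_{\rm Pl}^2$, is then $\frac\mu2[e^h(1+S)^2+e^{-h}(1-S)^2+1]$. Expanding Eq. (1) and dropping the overall factor $M_{\rm Pl}^2$, we obtain

$$
\frac{L_T}{a^3}=\frac14\big(\dot h^2-q^2h^2\big)+\mu\Big(\frac{\dot S^2}{q^2}-S^2\Big)-V_T,\qquad V_T:=\mu\Big(2hS+\frac12h^2\Big).\tag{9}
$$

The cross polarization follows by a rotation. The graviton kinetic and gradient terms are exactly those of general relativity. The equations of motion are

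$$
(a^2h')'+k^2a^2h=-2\mathcal I^2(h+2S),\qquad (\mathcal I^2S')'+k^2\mathcal I^2(S+h)=0.\tag{10}
$$

In the Appendix we prove the following statement for both the tensor and the scalar sector. At any fixed time, as $k\to0$, the vacuum solution belonging to the gauge field equals its frozen amplitude times a $k=0$ solution. This solution starts with unit magnetic perturbation and an unperturbed metric. The errors, and the other vacuum solution, are smaller by a factor $O(k^\delta)$.

In the tensor sector the $k=0$ solution has $S=1$ and $h=2(T_s-1)$, where

$$
(a^2T_s')'=-2\mathcal I^2T_s,\qquad T_s\to1,\quad T_s'\to0\quad(\eta\to-\infty).\tag{11}
$$

Each polarization contributes $2h^2$ to $h_{ij}h_{ij}$, and therefore

$$
\mathcal P_h=\big[16(1-T_s)^2+O(k^\delta)\big]\mathcal P_0(k).\tag{12}
$$

The function $T_s$ decreases strictly as long as it is positive, so a tensor spectrum is indeed produced. Physically, a long-wavelength distortion of the triad exerts an anisotropic stress, and the metric shears in response.

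### B. Curvature Perturbation

We fix the spatial gauge by writing

$$
ds^2=-N^2dt^2+a^2e^{2\zeta}\big[(dx^1)^2+(dx^2)^2+(dx^3+v\,dt)^2\big].
$$

With $\hat H:=H+\dot\zeta-v\,\partial\zeta$, the action for this configuration is given exactly by

$$
\begin{aligned}
\frac L{a^3}={}&e^{3\zeta}\Big[\frac{2\hat H\partial v-3\hat H^2}N+A_3(3\hat H-\partial v)+NA_2\Big]-\frac{Nfe^\zeta}{a^2}\big[2\partial^2\zeta+(\partial\zeta)^2\big]\\
&+\mu\Big\{\frac{a^2e^\zeta}N(\dot u-v-vs)^2-Nfe^{-\zeta}\Big[(1+s)^2+\frac12\Big]\Big\}.
\end{aligned}\tag{13}
$$

The Gauss constraints do not mix with these variables at linear order.

Set $N=1+\Phi$ and $w:=s-3\zeta$, so that the magnetic density contrast is $4w/3$. By Eq. (3), the first line of Eq. (13) leaves the terms $\frac92\beta\mu\Phi\zeta-\frac94\mu\zeta^2$ in addition to those of the single-field theory. Combining them with the second line gives

$$
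\begin{aligned}
\frac{L_S}{a^3}={}&D\Phi^2-3(\dot\zeta-\Theta\Phi)^2+2\partial v\,(\dot\zeta-\Theta\Phi)+\frac\mu{q^2}(\dot s-\partial v)^2\\
&+q^2\zeta^2+2\beta\Phi(q^2\zeta-\mu w)-\mu(s^2-2s\zeta+3\zeta^2).
\end{aligned}\tag{14}
$$

We replace the fourth term by $2p(\dot s-\partial v)-q^2p^2/\mu$, with an auxiliary field $p$. Then $\partial v$ enforces $\dot\zeta-\Theta\Phi=p$. Shifting this multiplier allows us to replace the second term by $-3p^2$. Calling the new multiplier $\sigma$ and eliminating $\Phi$, we find

$$
\begin{aligned}
L_S&=a^3\big(2\sigma\dot\zeta+2p\dot s-\mathcal H\big),\\
\mathcal H&=\frac{[\Theta\sigma-\beta(q^2\zeta-\mu w)]^2}D+2\sigma p+\Big(3+\frac{q^2}\mu\Big)p^2-q^2\zeta^2+\mu(s^2-2s\zeta+3\zeta^2).
\end{aligned}\tag{15}
$$

With $D\Phi=\Theta\sigma-\beta(q^2\zeta-\mu w)$, the equations of motion are

$$
\begin{aligned}
\dot\zeta&=\Theta\Phi+p,& a^{-3}\partial_t(a^3\sigma)&=q^2(\zeta+\beta\Phi)+\mu(w+3\beta\Phi),\\
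\dot s&=\sigma+(3+q^2/\mu)p,& a^{-3}\partial_t(a^3p)&=-\mu(s-\zeta+\beta\Phi).
\end{aligned}\tag{16}
$$

Their coefficients are smooth in time and polynomial in $k^2$, even where $\Theta$ vanishes.

At $k=0$ the system splits in two. First, $\dot s=\sigma+3p$ and $\partial_t[a^3(\sigma+3p)]=-2a^3\mu s$, so $s$ obeys the same equation as $T_s$. Second, $w$ and $\sigma$ satisfy

$$
\dot w=\sigma-3\Theta\Phi,\qquad \partial_t(a^3\sigma)=a^3\mu(w+3\beta\Phi),\qquad D\Phi=\Theta\sigma+\beta\mu w.\tag{17}
$$

Let $T_w$ be the solution with $w\to1$ and $\sigma\to0$ in the past. Its existence follows from the Appendix. It is unique because the Wronskian $a^3(w_1\sigma_2-w_2\sigma_1)$ is conserved. Since $\zeta=(s-w)/3$, we obtain

$$
\mathcal P_\zeta=\Big[\frac19(T_s-T_w)^2+O(k^\delta)\Big]\mathcal P_0(k).\tag{18}
$$

Equations (12) and (18) are our general result. Whenever $T_s\ne1$ and $T_s\neq T_w$, they give, at long wavelengths,

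$$
\boxed{\;n_t=n_s-1=4-2n,\qquad r=144\Big(\frac{1-T_s}{T_s-T_w}\Big)^2.\;}\tag{19}
$$

No expansion in the triad energy has been made. The tilts do not depend on $\alpha$, on $c_s$, or on how Genesis ends. One branch of Ref. [5] also has $n_t=n_s-1$, but there it results from the time dependence of the tensor action.

### C. Stability

To identify the short-wavelength scalar modes, we make the canonical transformation

$$
\sigma=\hat\sigma+\kappa(q^2\zeta-\mu w),\qquad p=\hat p-\kappa\mu\zeta.\tag{20}
$$

After integration by parts, this adds $a^{-1}\partial_t(a\kappa)q^2\zeta^2+a^{-3}\partial_t(a^3\kappa\mu)(3\zeta^2-2s\zeta)$ to $\mathcal H$. The terms in $q^2\zeta\hat p$ cancel, and the new Hamiltonian is

$$
\hat{\mathcal H}=\frac{\hat\sigma^2}{\mathcal G_S}+\mathcal F_Sq^2\zeta^2+\frac{q^2\hat p^2}\mu+\mu s^2+V_S,\tag{21}
$$

where

$$
\begin{aligned}
V_S&=3\hat p^2+2\hat\sigma\hat p-2\kappa\mu(\hat\sigma\zeta+s\hat p)+m^2(3\zeta^2-2s\zeta),\\
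m^2&:=\mu+a^{-3}\partial_t(a^3\kappa\mu)-\kappa^2\mu^2.
\end{aligned}\tag{22}
$$

At large $q$, $V_S$ is smaller than the other terms by a factor $O(1/q)$. The scalar sector is therefore free of ghost and gradient instabilities if

$$
\mathcal G_S>0,\qquad\mathcal F_S>0,\tag{23}
$$

and its two speeds are $c_s$ and $1$. Both tensor modes in Eq. (9) are stable and luminal. The mixing can make the Hamiltonian indefinite at low momenta, as for other gravitating media, but it produces no growth rate that is unbounded in $k$.

The remaining modes are simple. The parity-odd scalar $\delta A^1_1=\delta A^2_2$ does not mix with the metric and is luminal. For a vector mode, put $\delta A^3_2=bu$ and $N^1=v$. The Gauss constraint sets $E^2_3=0$, leaving

$$
L_V=\frac{a^5}4\big[q^2v^2+2\mu(\dot u-v)^2-2\mu q^2u^2\big]\;\longrightarrow\;\frac{a^5\mu q^2}2\Big[\frac{\dot u^2}{q^2+2\mu}-u^2\Big]\tag{24}
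$$

after $v$ is eliminated. This mode is stable, with squared frequency $q^2+2\mu$. We have now accounted for all nine degrees of freedom.

For $f=1$, Eq. (23) implies $\partial_t(a/\Theta)>a$, which is the inequality behind the no-go theorem of Ref. [9]. We therefore use $f\neq1$ in the complete example, following Refs. [8,11].

## IV. An example

### A. Background

Given $a(t)$, $\mu(t)$, $\beta(t)$ and $D(t)$, choose

$$
A_3=0,\qquad f=\beta+\frac{1-\beta}N,\qquad NA_2=p_\phi-\rho_\phi(N-1)+\frac D6\big(N^{-3}+3N-4\big),\tag{25}
$$

where $\rho_\phi:=3H^2-\frac32\beta\mu$ and $p_\phi:=-3H^2-2\dot H-\frac12\mu$. Equations (3) and (4) then hold identically, with $\Theta=H$. The Lagrangian is covariantized by substituting $t\to\phi$ and $N^{-2}\to-(\nabla\phi)^2$.

We measure conformal time in units of an arbitrary scale $\eta_*$. Take a smooth scale factor with $a'>0$ such that

$$
a=1+\frac1{2\sqrt\tau}\quad(\eta\le-1),\qquad a=2\eta\quad(\eta\ge1).\tag{26}
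$$

For $\eta\le-1$ we have $\dot H/H^2=6\sqrt\tau+1$, so the NEC is grossly violated. The universe grows only by a factor of two before it starts to expand as in radiation domination. Since $a>1$ and $t$ covers the real line, all causal geodesics are complete. By Eq. (9), this includes those of gravitons.

Let $\epsilon>0$ be small and $L$ large, and write $\mathcal I^2=4\epsilon J(\eta)$, with $J$ smooth and positive. We choose $J$ as follows:

- $J=j_0\tau^{-2n}$ in the far past, with $n>3/2$, and $J\le\min(1,|\eta|^{-3})$ for $\eta\le1$.
- $J=1$ for $1\le\eta\le e^L$.
- $J$ decreases to a constant $j_1\ll1$ during $e^L\le\eta\le2e^L$, as a fixed function of $\eta e^{-L}$.

For $\eta\ge1$ this gives $\mu=\epsilon JH^2$.

We set $\mathcal G_S=3\mathcal F_S$, so that $c_s^2=1/3$ at all times. It remains to choose $\xi:=a\kappa=a\beta/H$ so that

$$
\mathcal F_S=\frac{\xi'}{a^2}-1-\frac{\mathcal I^2\xi^2}{a^6}\tag{27}
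$$

is positive. In the three main stages we take:

| Stage | $\beta$ | $\xi$ | $\mathcal F_S$ |
|---|---|---|---|
| Genesis, $\eta\le-1$ | $-1$ | $-4(\sqrt\tau+\frac12)^3$ | $6\sqrt\tau-1-64\epsilon J\tau^3$ |
| Conversion, $1\le\eta\le e^L$ | $\beta_c$ | $4\beta_c\eta^3$ | $\epsilon/3$ |
| Radiation, $\eta\ge2e^L$ | $1$ | $4\eta^3$ | $2-\epsilon j_1$ |

Here $\beta_c=\frac13+O(\epsilon)$ solves $3\beta_c-1-\epsilon\beta_c^2=\epsilon/3$. For small $\epsilon$, $\mathcal F_S$ is positive in all three stages. Equation (6) holds with $\alpha=1/4$ and $\lambda^2=4\epsilon j_0$.

To fill the two gaps, regard Eq. (27) as a differential equation for $\xi$. Choose a smooth $\mathcal F_S\ge\epsilon/3$ that matches the neighboring stages and drops close to $\epsilon/3$ over almost all of the gap.

- Across $[-1,1]$, $\xi$ must increase by more than $27/2$, whereas $\int a^2d\eta<8$.
- Across $[e^L,2e^L]$, it must increase by $[92/3+O(\epsilon)]e^{3L}$, whereas $\int a^2d\eta=(28/3)e^{3L}$.

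The last term of Eq. (27) is $O(\epsilon)$, so in both cases $\xi$ falls short of its target. Now add a positive bump to $\mathcal F_S$. The final value of $\xi$ increases continuously and monotonically with the height of the bump, and one height reaches the target. The resulting functions are smooth in time and continuous in $\epsilon$. In the second gap, $\xi e^{-3L}$ can be taken to depend on $L$ only through $\eta e^{-L}$.

Equation (23) now holds at all times, and no mode is superluminal. In the last stage $f=1$, $p_\phi=\rho_\phi/3$ and $D=2\rho_\phi$, so that $A_2=\rho_\phi/(3N^4)$. After a redefinition of $\phi$, this is proportional to $[(\nabla\phi)^2]^2$, the Lagrangian of a radiation fluid. The theory has become general relativity with radiation and three free Maxwell fields, which carry a fraction $\epsilon j_1/2$ of the energy.

### B. Spectra

We evaluate the transfer functions at $\eta=2e^L$, keeping $\epsilon L$ bounded. The constants in the following estimates are independent of $\epsilon$ and $L$.

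Since $J\le\tau^{-3}$ during Genesis, integration of Eq. (11) gives $T_s=1+O(\epsilon)$ and $T_s'=O(\epsilon)$ at $\eta=1$. During conversion, Eq. (11) becomes

$$
\frac{d^2T_s}{d(\ln\eta)^2}+\frac{dT_s}{d\ln\eta}+2\epsilon T_s=0,\tag{28}
$$

with exponents $-2\epsilon+O(\epsilon^2)$ and $-1+O(\epsilon)$. The second gap changes $T_s$ by $O(\epsilon)$. Hence

$$
T_s=e^{-2\epsilon L}+O(\epsilon).\tag{29}
$$

For $T_w$, we use $\Theta\Phi=(\sigma+\kappa\mu w)/\mathcal G_S$ and $\beta\Phi=\kappa\Theta\Phi$ in Eq. (17). During Genesis,

$$
\mu=O(\epsilon\tau^{-3}),\qquad \kappa\mu/\mathcal G_S=O(\epsilon\tau^{-2}),\qquad \kappa^2\mu^2/\mathcal G_S=O(\epsilon^2\tau^{-7/2}).
$$

Iteration from $\tau=\infty$ then converges to $w=1+O(\epsilon/\tau)$ and $\sigma=O(\epsilon/\tau^2)$.

At later times put $\sigma=\epsilon Hy$. In the two gaps $\mu/H^2=O(\epsilon)$ and $\epsilon/\mathcal G_S\le1$. The equations for $(w,y)$ thus have bounded coefficients there, with $\ln\eta$ as the time variable in the second gap. Each gap changes $(w,y)$ by a bounded matrix. During conversion $\Phi=y+\beta_cw$, and

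$$
\frac d{d\ln\eta}\begin{pmatrix}w\\y\end{pmatrix}=\begin{pmatrix}-3\beta_c&\epsilon-3\\1+3\beta_c^2&3\beta_c-1\end{pmatrix}\begin{pmatrix}w\\y\end{pmatrix}.\tag{30}
$$

This matrix has trace $-1$ and determinant $4+O(\epsilon)$, so both eigenvalues have real part $-1/2$. It follows that

$$
T_w=O(e^{-L/2}).\tag{31}
$$

The magnetic density thus becomes uniform on slices of constant $\phi$. Its fluctuation is converted into $\zeta$, much as for a curvaton [24], and the isocurvature perturbation is erased.

Substituting Eqs. (29) and (31) into Eq. (19), we find

$$
r=144\big(e^{2\epsilon L}-1\big)^2\big[1+O(L^{-1})\big]\qquad(L\to\infty,\ \epsilon L\ \text{fixed}).\tag{32}
$$

The leading expression takes every positive value. By continuity in $\epsilon$, any prescribed $r>0$ is attained exactly for sufficiently large $L$. Independently, $n$ sets $n_s$, and $M_{\rm Pl}\eta_*$ sets the scalar amplitude.

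For instance, $n=2.0175$, $\epsilon=10^{-4}$ and $L=20$ give

$$
n_s=0.965,\qquad n_t=-0.035,\qquad r\simeq2\times10^{-3},
$$

where $r$ is evaluated to leading order in $1/L$. This is below the bound $r<0.036$ [25]. The tensor tilt differs from the slow-roll value $-r/8$.

For $n=2$ and small $r$, the amplitude is

$$
\mathcal P_\zeta\simeq\frac{H_*^2}{8\pi^2\epsilon j_0M_{\rm Pl}^2},\qquad H_*:=H(\eta=1).\tag{33}
$$

Since $j_0$ is free, $r$ does not measure the energy scale.

In the final stage, $T_s$ obeys Eq. (28) with $\epsilon\to\epsilon j_1$, and Eq. (17) has exponents $0$ and $-1$. After an $O(\epsilon)$ transient, the long-wavelength amplitudes are therefore frozen, up to a drift of $2\epsilon j_1$ per e-fold in $\ln T_s$. The vector mode of Eq. (24) also obeys Eq. (11) as $k\to0$, so its shear is suppressed by the same small factor.

### C. Non-Gaussianity and strong coupling

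The results so far belong to linear theory. We add two estimates beyond it, which rest on standard approximations.

The first is a power-counting test of strong coupling during Genesis. At frequency $E\gtrsim1/\tau$, in Planck units, $\zeta$ is of order $E\tau^{-\alpha}$, $\Phi$ is of order $E^2\tau^{1+\alpha}$, and $\delta K_{ij}$ is of order $E\Phi$. The largest cubic vertex is $\Phi\,\delta K^2$, whose ratio to the quadratic Lagrangian is of order $E^4\tau^{3+3\alpha}$. Vertices with gravitons or gauge fields are smaller. The cutoff therefore scales as $\tau^{-3(1+\alpha)/4}$, a scaling also found for the single field in Ref. [10]. Its ratio to the background scale $1/\tau$ diverges in the past if $\alpha<1/3$, as in our example.

The second concerns the bispectrum for small $r$ and large $L$. In view of the first estimate, we take the frozen field $\Delta_{ai}:=\delta B^a_i/b$ to be Gaussian, and we use the separate-universe approximation [26].

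The anisotropic response is $O(\epsilon L)$ and can be neglected. With the choice (25), the nonlinear homogeneous equations for $\ln a$ and $y$ remain regular as $\epsilon\to0$. Equation (30) then implies that nearby patches relax to the same magnetic energy density. This density is proportional to $\mathcal Be^{-4\zeta}$, with $\mathcal B=1+\frac23\Delta_{aa}+\frac13\Delta_{ai}\Delta_{ai}$, so

$$
\zeta=\frac14\ln\mathcal B=\frac{\Delta_{aa}}6+\frac{\Delta_{ai}\Delta_{ai}}{12}-2\Big(\frac{\Delta_{aa}}6\Big)^2+\cdots.\tag{34}
$$

The correlator of $\Delta_{ai}$ and $\Delta_{bj}$ is proportional to $\delta_{ab}(\delta_{ij}-\hat k_i\hat k_j)$. With $P(k):=2\pi^2\mathcal P_\zeta/k^3$, Wick contraction gives

$$
B_\zeta=\Big\{\tfrac32\big[1+(\hat k_1\cdot\hat k_2)^2\big]-4\Big\}P(k_1)P(k_2)+2\ \text{perms}.\tag{35}
$$

In the Legendre expansion of Ref. [27], the monopole coefficient is $-2$ and the quadrupole coefficient is $1$. The monopole corresponds to $f_{\rm NL}^{\rm local}=-5/3$, consistent with the measured $-0.9\pm5.1$ [28].

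## V. Conclusions

We have shown that a nearly scale-invariant tensor spectrum in Galilean Genesis does not require gravitons to experience inflation or contraction. A magnetic triad transfers its frozen fluctuations linearly to the metric, with the amplitudes (12) and (18) and the relation $n_t=n_s-1$. The mechanism works in Einstein gravity with a cubic Galileon. One operator beyond Horndeski extends it to a geodesically complete, stable and non-superluminal history that ends in general relativity, with freely adjustable scalar amplitude and $r$. The relation $n_t\simeq-0.035$ and the bispectrum (35) distinguish this scenario from slow-roll inflation.

The model has limitations. The isotropy of the fluxes is assumed, and the Lagrangian is reconstructed rather than fixed by a symmetry. In particular, the conversion stage requires a small $\mathcal G_S$. We have tested strong coupling only by cubic power counting during Genesis. We have not followed the nonlinear evolution of short modes that re-enter the horizon during conversion, when interactions are enhanced by $1/\epsilon$. As with any red spectrum, the power law must be cut off at extremely long wavelengths for the total variance to remain small. Finally, the coupling of the radiation fluid to the Standard Model remains to be specified.

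## Appendix: The long-wavelength limit

Here we prove the statement used in Sec. III. We work at $\tau\ge\tau_0$, where Eq. (6) applies, and at small $k$. All constants are independent of $k$.

In conformal time, each of the sectors (9) and (21) consists of two oscillators,

$$
\frac{P^2}{2z^2}+\frac12z^2c^2k^2Q^2,\tag{A1}
$$

coupled by $a^4V_T$ or $a^4V_S$. Their variables are listed below, where $z\sim z_0\tau^\gamma$.

| Oscillator | $Q$ | $P$ | $z^2$ | $c$ | $\gamma$ |
|---|---|---|---|---|---|
| Graviton | $h$ | $a^2h'/2$ | $a^2/2$ | $1$ | $0$ |
| Curvature | $\zeta$ | $2a^3\hat\sigma$ | $2a^2\mathcal G_S$ | $c_s$ | $\alpha$ |
| Gauge field | $-2a^3\hat p$ | $s$ | $1/(2\mathcal I^2)$ | $1$ | $n$ |

For the tensor mode of the gauge field, replace $s$ by $S$ and $\hat p$ by $\mu\dot S/q^2$. For each oscillator define

$$
\omega:=k+\frac1\tau,\qquad X:=(z\omega Q,\;P/z),\qquad Y:=\omega^{-n}X.\tag{A2}
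$$

**Uncoupled evolution.** First suppose that $z=z_0\tau^\gamma$ exactly and that $c$ is constant. The equation for $Y$ then depends only on $k\tau$ and is solved by Bessel functions. For $k\tau\ge1$, their large-argument form shows that a fundamental matrix and its inverse are bounded.

At $k=0$, the two solutions scale as

$$
Y\propto\tau^{n+\gamma-1},\qquad Y\propto\tau^{n-\gamma},\tag{A3}
$$

with a logarithm if $\gamma=1/2$. Both exponents are positive for the graviton and the curvature oscillator. For the gauge field they are $2n-1$ and $0$. The $k=0$ evolution toward smaller $\tau$ is therefore bounded. The term in $k^2$ adds $O(k^2\tau)Y$ to $Y'$, and $\int k^2\tau\,d\tau\le1/2$ over $k\tau\le1$. By Gronwall's inequality, the forward propagator $U_0$ is bounded uniformly in $k$ and in both of its time arguments.

For general $z$ and $c$ obeying Eq. (6), use $\int c\,d\eta$ as the time variable of that oscillator. Write $cz^2$ as a pure power of this variable times $\varrho^2$, where $\varrho\sim1$. The rescaling $(Q,P)\to(\varrho Q,P/\varrho)$ gives the power-law oscillator plus diagonal terms $\pm\varrho'/\varrho=O(\tau^{-1-\delta})$. It changes $Y$ by bounded, boundedly invertible factors. We include the diagonal terms in the perturbation.

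**Mixing.** The Poisson bracket of the two components of $X$ is $\omega$. A term $\nu X_iX_j$ in the Hamiltonian therefore contributes $O(\omega\nu)Y$ to $Y'$. From the table,

$$
h=O\Big(\frac X\omega\Big),\quad \zeta=O\Big(\frac{\tau^{-\alpha}X}\omega\Big),\quad \hat\sigma=O(\tau^\alpha X),\quad s,S=O(\tau^nX),\quad \hat p=O\Big(\frac{\tau^{-n}X}\omega\Big).
$$

Equation (6) gives $\kappa\mu=O(\tau^{2\alpha+1-2n})$ and $m^2=O(\tau^{2\alpha-2n})$. Using $1/\omega\le\tau$, we obtain the following bounds on $\omega\nu$:

| Term in $V_T$ or $V_S$ | Bound |
|---|---|
| $hS$ | $O(\tau^{-n})$ |
| $\hat\sigma\hat p,\ s\zeta$ | $O(\tau^{\alpha-n})$ |
| $h^2,\ \hat p^2,\ \zeta^2$ | $O(\tau^{1-2n})$ |
| $\hat\sigma\zeta,\ s\hat p$ | $O(\tau^{2\alpha+1-2n})$ |

Because $n>1+\alpha$, the whole perturbation $W$ is $O(\tau^{-1-\delta})$, uniformly in $k$. The Volterra equation

$$
Y(\tau)=Y_{\rm free}(\tau)+\int_\tau^\infty U_0(\tau,\tau')W(\tau')Y(\tau')\,d\tau'\tag{A4}
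$$

thus has a unique bounded solution for each bounded free solution, and

$$
|Y-Y_{\rm free}|\le C\tau^{-\delta}\sup|Y_{\rm free}|.\tag{A5}
$$

The full forward propagator is also uniformly bounded. For $k>0$, Eq. (A4) defines the vacuum modes of the coupled system.

At $k=0$, take the constant gauge-field solution in Eq. (A3) as $Y_{\rm free}$, normalized to $s=1$ or $S=1$, and call the resulting solution $Y^{(0)}$. Equations (A2), (A5) and (20) show that $h$, $h'$, $\zeta$, $\sigma$ and $p$ tend to zero in the past, while $s$ or $S$ tends to one. This is the $k=0$ solution used in Sec. III.

**Matching.** Every free vacuum mode has $\sup|Y_{\rm free}|=O(k^{1/2-n})$. The frozen amplitude $s_k$ in Eq. (8) has modulus proportional to $k^{1/2-n}$.

Consider the time $\tau_k=k^{-1/2}$, at which both $k\tau_k$ and $1/\tau_k$ equal $k^{1/2}$. By the small-argument expansion of the Bessel functions, the graviton and curvature vacuum modes have decayed there by a positive power of $k\tau_k$. The gauge-field vacuum mode has approached its constant solution to the same accuracy. Together with Eq. (A5), this gives

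$$
Y_{\rm gauge}=s_k\big[Y^{(0)}+O(k^\delta)\big],\qquad Y_{\rm other}=s_k\,O(k^\delta)\tag{A6}
$$

at $\tau=\tau_k$, where the subscripts label the two vacuum solutions of the coupled sector.

For $\tau_0\le\tau\le\tau_k$, replace $\omega$ by $1/\tau$ in Eq. (A2), which is a relative change of at most $O(k^{1/2})$. The full equations then differ from the $k=0$ equations only by $O(k^2\tau)Y$. The integral of this coefficient is $O(k)$ and the propagator is bounded, so Eq. (A6) persists down to $\tau_0$.

From there to any fixed later time, the first-order systems for the two sectors have smooth coefficients that are polynomial in $k^2$. They add only a relative error $O(k^2)$. Summing the squared amplitudes of the two independent vacuum modes gives Eqs. (12) and (18).
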